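\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Fq{\mathbb{F}_q}
\def\K{\mathbb{K}_g}
\def\A{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\Nil{\mathbf{Nil}}
\def\bExt{\mathbf{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theo}{\bf{Theorem}}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\para}[1]{\par\vspace{.15in}\noindent\textbf{#1.}\ }

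\title[Kac polynomials and Harder-Narasimhan strata]{Indecomposable vector bundles with prescribed Harder-Narasimhan slopes over smooth projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g$ over a finite field. We show that the number of geometrically indecomposable vector bundles on $X$ of given rank and degree, whose Harder-Narasimhan slopes lie in a given interval, is a polynomial in the Weil numbers of $X$. In rank at most five the same is true when the entire Harder-Narasimhan type is prescribed. Schiffmann conjectured that this holds in all ranks. We disprove the conjecture in every genus $g\geq 2$. For $g \geq 3$ it fails in each rank $r \geq 6$, so that the bound five is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\para{1.1} Fix $g \geq 1$ and put $\kappa=2g-2$. By a \textit{curve} we mean a smooth, projective, geometrically connected curve $X$ of genus $g$ over some finite field $\Fq$. The Weil numbers of $X$ define a point $\sigma_X$ of $T_g(\mathbb{C})/W_g$, where
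$$T_g=\{(\eta_1, \ldots, \eta_{2g}) \in \mathbb{G}_m^{2g}\;|\; \eta_1\eta_2=\cdots=\eta_{2g-1}\eta_{2g}\}, \qquad W_g=\mathfrak{S}_g \ltimes (\mathfrak{S}_2)^g.$$
Set $R_g=\Q[T_g]^{W_g}$. This ring contains $q=\eta_1\eta_2$ and $h=\prod_i(1-\eta_i)$, whose values at $\sigma_X$ are $|\Fq|$ and $|\Pic^0(X)|$. We use the same letters for these values. Let $\K$ be obtained from $R_g$ by inverting $q^l-1$ and $\prod_i(1-\eta_i^l)$ for all $l \geq 1$. None of these elements vanishes at any $\sigma_X$.

A numerical function of the curve $X$ is called \textit{polynomial}, resp. \textit{universal}, if it is of the form $X \mapsto P(\sigma_X)$ with $P \in R_g$, resp. $P \in \K$. The element $P$ is then unique, because the points $\sigma_X$ are Zariski dense in $T_g/W_g$ (\cite[\S 4.6 and Appendix B]{S1}).

\para{1.2} Schiffmann proved in \cite{S1} that the number $\A_{r,d}(X)$ of isomorphism classes of geometrically indecomposable vector bundles of rank $r$ and degree $d$ is polynomial. For an interval $I \subset \mathbb{R}$, let $\A^I_{r,d}(X)$ count only those bundles all of whose Harder-Narasimhan (HN) slopes lie in $I$. Our first result extends Schiffmann's theorem as follows.

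\begin{theo}\label{T:1}
For any $g$, any $r \geq 1$, $d \in \Z$ and any interval $I$ there is a unique $A^I_{g,r,d} \in R_g$ such that
$$\A^I_{r,d}(X)=A^I_{g,r,d}(\sigma_X)$$
for all curves $X$ of genus $g$.
\end{theo}

The case $I=\mathbb{R}$ is the main theorem of \cite{S1}, and half-lines are treated in \cite[\S 8.1]{S1}. The new point is that the slopes may be bounded from both sides at once.

We write the HN type of a bundle of rank $r$ as a sequence $\tau=(\mu_1 \geq \cdots \geq \mu_r)$, in which the slope of each HN factor is repeated according to its rank. Let $\A_\tau(X)$ be the number of geometrically indecomposable bundles of type $\tau$.

\begin{cor}\label{C:1}
The number of geometrically indecomposable bundles with given rank, degree, maximal slope and minimal slope is polynomial. In particular, $\A_\tau$ is polynomial whenever $\tau$ has two HN factors, one of which has coprime rank and degree.
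\end{cor}

The first assertion follows from Theorem~\ref{T:1} by inclusion-exclusion. For the second, note that such a $\tau$ is the only type with its rank, degree and extreme slopes.

\para{1.3} It is conjectured in \cite[\S 8.2]{S1} that $\A_\tau$ is polynomial for every $\tau$. In genus one this holds because indecomposable bundles are semistable, and genus zero is trivial. The next two theorems settle the conjecture in all other genera.

\begin{theo}\label{T:2}
For any $g$ and any HN type $\tau$ of rank at most five, $\A_\tau$ is polynomial.
\end{theo}

\begin{theo}\label{T:3} The following hold:
\begin{enumerate}
\item[i)] Let $g \geq 3$, $r \geq 6$ and
$$\tau=(3\kappa-1,\;2\kappa,\;2\kappa-1,\;\kappa+1,\;\kappa,\;1,\;1-\kappa,\;\ldots,\;1-(r-6)\kappa).$$
Put $\varepsilon(X)=1$ if $X$ is hyperelliptic and $\varepsilon(X)=0$ otherwise. There is $P \in R_g$ such that for all $X$
$$\A_\tau(X)=P(\sigma_X)+\varepsilon(X)\,q(q-1)\,|\Pic^0(X)|\,|X(\Fq)|.$$
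The function $\A_\tau$ is not universal, and a fortiori not polynomial.
\item[ii)] Let $g=2$. There is an HN type $\tau$ of rank at most ten such that $\A_\tau$ is not universal.
\end{enumerate}
\end{theo}

Thus for $g \geq 3$ the conjecture holds in rank $r$ if and only if $r \leq 5$. For $g=2$ we do not determine the first rank in which it fails; this rank lies between six and ten.

\vspace{.1in}
\noindent\textit{Remarks.} i) Howe \cite{Howe} constructed pairs of genus three curves over $\Q$, one hyperelliptic and the other a plane quartic, whose Jacobians are isomorphic as unpolarized abelian varieties. Reducing such a pair modulo a large prime, we see that in genus three $\A_\tau(X)$ is not even a function of $\sigma_X$.

ii) A Borel subgroup of $GL(r)$ has finitely many orbits in its nilradical exactly when $r \leq 5$, by a theorem of Kashin \cite{Kashin}. We do not use this fact, but the one-parameter family of orbits for $r=6$ suggested our counterexamples.

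\para{1.4} The formula of \cite{S1} for $\A_{r,d}$ was simplified by Mellit \cite{Mellit}, who deduced that it is independent of $d$. The relation between indecomposable bundles and Higgs bundles was developed further in \cite{MS}, \cite{DGT} and, for reductive groups, in \cite{JY}. Letellier \cite{Letellier} studied indecomposable parabolic structures on a fixed bundle over $\mathbb{P}^1$, which is a parabolic analog of $\A_\tau$. To our knowledge the conjecture on $\A_\tau$ had remained open for $g \geq 2$.

We follow the strategy of \cite{S1}, which is to count bundles equipped with a nilpotent endomorphism $\theta$ by means of the spherical Hall algebra (Sections 2 and 3). A lower bound on the slopes is a condition on $\Coker\theta$, and an upper bound is a condition on $\Ker\theta$. In Section 4 we compute the joint distribution of these two sheaves, which gives Theorem~\ref{T:1}. Theorems~\ref{T:2} and \ref{T:3} are proved in Sections 5 and 6. The appendix explains how to pass from $\K$ to $R_g$.

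\section{Groupoids of pairs}

\para{2.1} The class of a coherent sheaf is the pair formed by its rank and degree. The Euler form is
$$\langle (r,d),(r',d')\rangle=(1-g)rr'+rd'-r'd,$$
and $\omega$ denotes the canonical bundle. Torsion sheaves have slope $\infty$. We write $\cC_{\geq a}$, $\cC_{<a}$, $\cC_{\leq a}$ for the categories of sheaves whose HN slopes satisfy the indicated inequality. All three are closed under extensions. The first is closed under quotients; the other two are closed under subsheaves and consist of vector bundles.

When we say that finitely many types or degrees occur, the finite set is understood to be independent of $X$. We write $f \equiv f'$ if $f-f'$ is universal.

For a function $f$ on a groupoid we put $\int f=\sum_x f(x)/|\Aut(x)|$, where $x$ runs over the isomorphism classes. The volume is the integral of $1$. Fibers of functors are taken in the sense of groupoids, so that integrals may be computed fiberwise. The groupoid $\bExt(A,B)$ of extensions $0 \to B \to E \to A \to 0$ has volume $|\Ext^1(A,B)|/|\Hom(A,B)|=q^{-\langle A,B\rangle}$.

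\begin{lem}\label{L:push}
Let $Y \to Y'$ be an epimorphism with kernel $Z$. Every fiber of the pushout functor $\bExt(A,Y) \to \bExt(A,Y')$ has volume $q^{-\langle A,Z\rangle}$.
\end{lem}
\begin{proof}
The map $\Ext^1(A,Y) \to \Ext^1(A,Y')$ is linear and surjective. Hence all fibers have the same volume, which must be $q^{-\langle A,Y\rangle+\langle A,Y'\rangle}$.
\end{proof}

\begin{lem}\label{L:div}
Let $0 \in \Sigma \subset \mathbb{N}^k$. The number of $k$-tuples of effective divisors of given degrees, whose vector of multiplicities at every closed point lies in $\Sigma$, is polynomial.
\end{lem}
\begin{proof}
The generating series is $\prod_{j \geq 1}(\sum_{m \in \Sigma}z^{jm})^{b_j}$, where $b_j$ is the number of closed points of degree $j$. Its coefficients lie in $\Q[b_1,b_2,\ldots]$, and each $b_j$ is polynomial.
\end{proof}

In particular the number $S_k$ of effective divisors of degree $k$ is polynomial. Each $\Pic^d(X)$ has $h$ elements, so for any line bundle $M$ of degree $m$ we have
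\begin{equation}\label{E:pic}
\sum_{L \in \Pic^{m-k}}|\Hom(L,M)|=\sum_{L \in \Pic^{m+k}}|\Hom(M,L)|=h+(q-1)S_k.
\end{equation}

\para{2.2} A \textit{pair} $\bE=(E,\theta)$ is a coherent sheaf together with a nilpotent endomorphism. Morphisms of pairs are required to commute with the endomorphisms. Let $\Nil_\tau$ be the groupoid of pairs in which $E$ is a bundle of HN type $\tau$, and let $\cN_\tau$ be its volume. Direct sums make the set of HN types into a commutative monoid, and
\begin{equation}\label{E:log}
\sum_\tau \cN_\tau(X)z^\tau=\exp\bigg(\sum_{l \geq 1}\sum_{\tau}\frac{\A_\tau(X \otimes \mathbb{F}_{q^l})}{l(q^l-1)}(z^{\tau})^l\bigg).
\end{equation}
This is \cite[Prop. 2.1]{S1}, with the grading by classes replaced by the grading by HN types. The proof applies unchanged: it uses only the Krull-Schmidt theorem, Galois descent, and the fact that the grading is additive, invariant under field extension, and has finitely many objects in each degree.

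The ring $\K$ is stable under the substitutions $\eta_i \mapsto \eta_i^l$. Therefore, if $\A_{\tau'}$ is universal for all $\tau'$ of rank less than that of $\tau$, then
\begin{equation}\label{E:AN}
\A_\tau \equiv (q-1)\cN_\tau.
\end{equation}

\para{2.3} The next lemma is a form of Serre duality for pairs (compare \cite{MS}).

\begin{lem}\label{L:serre}
The groupoid of extensions of pairs $0 \to \bE' \to \bE \to \bE'' \to 0$, with $\bE'$ and $\bE''$ fixed, has volume $|\Hom(\bE',\bE''\otimes\omega)|$.
\end{lem}
\begin{proof}
Take an extension of sheaves of class $\xi \in \Ext^1(E'',E')$. It carries an endomorphism inducing $\theta'$ and $\theta''$ if and only if $\theta'\xi=\xi\theta''$, and in that case there are $|\Hom(E'',E')|$ of them, all nilpotent. So the volume is the size of the kernel of the endomorphism $\xi \mapsto \theta'\xi-\xi\theta''$. By Serre duality its transpose is the endomorphism $\varphi \mapsto \varphi\theta'-\theta''\varphi$ of $\Hom(E',E''\otimes\omega)$, which has a kernel of the same size.
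\end{proof}

Write $\tau+c$ for the type obtained by adding $c$ to all slopes of $\tau$. For HN types $\tau_1,\ldots,\tau_m$ set
$$Z(\tau_1,\ldots,\tau_m)=\int_{\Nil_{\tau_1}\times\cdots\times\Nil_{\tau_m}}\;\prod_{i<m}|\Hom(\bF_i,\bF_{i+1})|.$$

\begin{cor}\label{C:chain} The following hold:
\begin{enumerate}
\item[i)] If all slopes of $\tau'$ exceed all slopes of $\tau''$, then $\cN_{(\tau',\tau'')}=Z(\tau',\tau''+\kappa)$.
\item[ii)] Suppose that the slopes of $\tau_1,\ldots,\tau_m$ lie in an interval $[a,b]$ with $b-a<\kappa$. Then $Z(\tau_1,\ldots,\tau_m)=\cN_\tau$, where
$\tau=(\tau_1+(m-1)\kappa,\;\tau_2+(m-2)\kappa,\;\ldots,\;\tau_m)$.
\end{enumerate}
\end{cor}
\begin{proof}
Endomorphisms preserve the HN filtration, so i) follows from Lemma~\ref{L:serre}. In ii), a pair $\bE$ of type $\tau$ has a canonical filtration with factors $\bF_i\otimes\omega^{m-i}$, where $\bF_i \in \Nil_{\tau_i}$. Let $\bE'$ be its first step and $\bE''=\bE/\bE'$. The slopes of $E'$ are at least $a+(m-1)\kappa$. All factors of $\bE''\otimes\omega$ other than the first have slopes at most $b+(m-2)\kappa$, which is smaller. Hence $\Hom(\bE',\bE''\otimes\omega)=\Hom(\bF_1,\bF_2)$. By Lemma~\ref{L:serre} and induction on $m$, the fiber of $\Nil_\tau$ over $(\bF_1,\ldots,\bF_m)$ has volume $\prod_i|\Hom(\bF_i,\bF_{i+1})|$.
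\end{proof}

\section{Spherical functions}

\para{3.1} For finitely supported functions on the set of isomorphism classes of coherent sheaves we use the untwisted Hall product, coproduct and pairing
$$(ff')(E)=\sum_{B \subset E}f(E/B)f'(B), \qquad \Delta f(A,B)=\int_{\bExt(A,B)}f(E), \qquad (f\,|\,f')=\int f(E)f'(E).$$
They satisfy $(ff'\,|\,u)=(f\otimes f'\,|\,\Delta u)$, and Green's formula (\cite{Green}, \cite{S3}) reads
$$\Delta(ff')=\sum q^{-\langle f_{(1)},f'_{(2)}\rangle}f_{(1)}f'_{(1)}\otimes f_{(2)}f'_{(2)}.$$
Let $e_d$ be the characteristic function of $\Pic^d(X)$, and $t_l$ that of the set of torsion sheaves of degree $l$. A noncommutative polynomial in the $e_d$ and $t_l$ with coefficients in $\K$ defines a function for every curve. We denote by $\cS$ the algebra of such families of functions, and by $\cS^{vec}$ the subalgebra generated by the $e_d$.

The following facts are known, see \cite{Kapranov}, \cite{SV} and \cite[\S 4]{S1}. We recall the argument.

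\begin{prop}\label{P:hopf}
Let $f,f' \in \cS$. Each bihomogeneous component of $\Delta f$ lies in $\cS\otimes\cS$, and $(f\,|\,f')$ is universal.
\end{prop}
\begin{proof}
We have $\Delta t_l=\sum_{i+j=l}t_i\otimes t_j$ and $\Delta e_d=e_d\otimes 1+\sum_{l \geq 0}\vartheta_l\otimes e_{d-l}$. Here, for a line bundle $B$ and a torsion sheaf $T$ of degree $l$, the number $\vartheta_l(T)$ counts the classes in $\Ext^1(T,B)$ with torsion free middle term. Sorting all $q^l$ classes by the torsion of the middle term gives $q^lt_l=\sum_{i+j=l}\vartheta_it_j$. Hence $\vartheta_l$ is independent of $B$ and lies in $\cS$. The first assertion now follows from Green's formula. The sums are finite in each bidegree since the degrees of the first tensor factors are bounded below.

By adjunction the second assertion reduces to the case where $f$ is a generator and $f'$ a monomial. Applying adjunction on the other side, with the above formulas for $\Delta t_l$ and $\Delta e_d$, we are left with $(e_d\,|\,e_d)=h/(q-1)$ and $(t_l\,|\,t_l)$. The latter is the coefficient of $z^l$ in $\exp\big(\sum_{k \geq 1} \frac{|X(\mathbb{F}_{q^k})|}{k(q^k-1)}z^k\big)$ by \cite[Appendix A]{S1}.
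\end{proof}

\para{3.2} Let $1_\tau$ be the characteristic function of the bundles of type $\tau$, and $1^{\geq a}_\alpha$ that of the vector bundles of class $\alpha$ in $\cC_{\geq a}$. Schiffmann showed that these functions are spherical (\cite{S2}, see also \cite[\S 4.5]{S1}). We need to know which denominators occur, so we give a proof. It rests on a framed Harder-Narasimhan recursion of the kind used for quivers in \cite{ER}.

\begin{prop}\label{P:HN}
The functions $1^{\geq a}_\alpha$ and $1_\tau$ belong to $\cS^{vec}$.
\end{prop}
\begin{proof}
Since $1_\tau$ is a product of functions $1^{\geq \mu(\alpha)}_\alpha$, it suffices to treat $1^{\geq a}_\alpha$. Fix $a$ and an integer $d<a-2g$, and put $\delta=(1,d)$. For $L \in \Pic^d$ and a nonzero bundle $E \in \cC_{\geq a}$ we have $\Ext^1(L,E)=0$ and $\langle L,E\rangle>0$.

For a bundle $E$ of class $\alpha$, let $G_\alpha(E)$ be the number of subsheaves $L \subset E$ of class $\delta$ with $E/L \in \cC_{\geq a}$. Passing to the saturation of $L$ gives
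$$G_\alpha=\sum_{k \geq 0}S_k\,1^{\geq a}_{\alpha-(1,d+k)}\,e_{d+k},$$
which is a finite sum. Let $G^-_\alpha$ be equal to $G_\alpha$ on $\cC_{<a}$ and to zero elsewhere.

Consider the canonical sequence $0 \to E_+ \to E \to E_- \to 0$ with $E_+ \in \cC_{\geq a}$ and $E_- \in \cC_{<a}$, of classes $\gamma$ and $\beta$. If $E_-=0$, then $G_\alpha(E)=h(q^{\langle\delta,\alpha\rangle}-1)/(q-1)$. Suppose that $E_- \neq 0$. A map $L \to E$ has cokernel in $\cC_{\geq a}$ if and only if the induced map $L \to E_-$ does, and this forces both maps to be nonzero. Each map $L \to E_-$ has $q^{\langle\delta,\gamma\rangle}$ lifts, so $G_\alpha(E)=q^{\langle\delta,\gamma\rangle}G_\beta(E_-)$. Therefore
$$G_\alpha=h\,\frac{q^{\langle\delta,\alpha\rangle}-1}{q-1}\,1^{\geq a}_\alpha+G^-_\alpha+\sum_{\substack{\beta+\gamma=\alpha\\ \rk\beta,\,\rk\gamma>0}}q^{\langle\delta,\gamma\rangle}G^-_\beta\,1^{\geq a}_\gamma.$$
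The sum is finite, because nonzero terms satisfy $\deg\gamma \geq a\rk\gamma$ and $\deg\beta \geq d+a(\rk\beta-1)$. If $\mu(\alpha)<a$, then $1^{\geq a}_\alpha=0$. If $\mu(\alpha) \geq a$, then $G^-_\alpha=0$ and the coefficient of $1^{\geq a}_\alpha$ is a unit of $\K$. By induction on the rank, both $1^{\geq a}_\alpha$ and $G^-_\alpha$ lie in $\cS^{vec}$.
\end{proof}

\para{3.3} For $\mathbf{d}=(d_1,\ldots,d_j)$ with $j \geq 0$, let $\Phi_{\mathbf{d}}(V)$ be the number of flags of subbundles $0=V_0 \subset \cdots \subset V_j \subseteq V$ with $V_i/V_{i-1} \in \Pic^{d_i}$. We call a family of functions on vector bundles \textit{admissible} if, on any finite set of HN types of a given class, it coincides with a $\K$-linear combination of the $\Phi_{\mathbf{d}}$. The elements of $\cS^{vec}$ are admissible.

Let $\nu_e(V)$ be the number of rank one subsheaves of $V$ of degree $e$. The relations $\nu_e=\sum_{k \geq 0}S_k\Phi_{(e+k)}$ are unitriangular. So \textit{in rank two we may use the functions $1$ and $\nu_e$ instead of the $\Phi_{\mathbf{d}}$}.

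\begin{lem}\label{L:adm}
Let $u \in \cS^{vec}$.
\begin{enumerate}
\item[i)] If $f$ is admissible, then $(u\,|\,f)$ is universal.
\item[ii)] The function $V \mapsto \int_E u(E)\,|\Hom(E,V)|$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $u=e_{d_k}\cdots e_{d_1}$. It is supported on finitely many HN types, all in $\cC_{\geq a}$ for $a=\min_i d_i$. On this support $\Phi_{(c_1,\ldots,c_j)}$ is zero or agrees with $1^{\geq a}_\beta e_{c_j}\cdots e_{c_1}$ for the appropriate $\beta$. So i) follows from Propositions~\ref{P:hopf} and \ref{P:HN}.

The function in ii) is the integral $f_{\mathbf{d}}(V)$ of $|\Hom(E,V)|$ over bundles $E$ with a full flag of degrees $\mathbf{d}=(d_1,\ldots,d_k)$. Let $L$ be the first step of the flag, let $\beta$ be the class of $E'=E/L$, and put $\mathbf{d}'=(d_2,\ldots,d_k)$. For fixed $E'$ and a fixed embedding $L \subset V$, the extensions $E$ equipped with a map to $V$ extending this embedding are classified, through pullback, by $\Hom(E',V/L)$. Moreover $V/L \simeq (\bar L/L)\oplus(V/\bar L)$, where $\bar L$ is the saturation of $L$. Adding the contribution of the maps which vanish on $L$, we get
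$$f_{\mathbf{d}}(V)=\frac{h\,q^{-\langle\beta,(1,d_1)\rangle}}{q-1}f_{\mathbf{d}'}(V)+\sum_{l \geq 0}S_l\,q^{(k-1)l}\sum_{\bar L}f_{\mathbf{d}'}(V/\bar L),$$
where $\bar L$ runs over the line subbundles of degree $d_1+l$. By induction $f_{\mathbf{d}}$ is a possibly infinite $\K$-linear combination of functions $\Phi_{\mathbf{c}}$ with all $c_i \geq a$. Only finitely many of these are nonzero on a given HN type.
\end{proof}

\section{Kernels and cokernels}

\para{4.1} Let $(E,\theta)$ be a pair with $\theta^m=0$. Put $V_i=\Ker\theta\cap\im\theta^{i-1}$, and let $H_i$ be the image of $\Ker\theta^i$ in $H=\Coker\theta$. We obtain two filtrations
$$\Ker\theta=V_1 \supset \cdots \supset V_{m+1}=0, \qquad 0=H_0 \subset \cdots \subset H_m=H,$$
and $\theta^{i-1}$ identifies $H_i/H_{i-1}$ with $C_i=V_i/V_{i+1}$. The sequence $\gamma=(\gamma_1,\ldots,\gamma_m)$ of classes of the $C_i$ is the Jordan type of the pair in the sense of \cite[\S 3]{S1}. Let $\Nil^\gamma$ be the groupoid of pairs of Jordan type $\gamma$.

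Let $\mathbf{Fil}^\gamma$ be the groupoid whose objects consist of two filtered sheaves $V_\bullet$, $H_\bullet$ as above, with factors of classes $\gamma_i$, together with isomorphisms $H_i/H_{i-1} \simeq V_i/V_{i+1}$. The next proposition says that once the $C_i$ are fixed, the kernel and the cokernel are independent and uniformly distributed. It refines \cite[Prop. 3.1]{S1}, which is modeled on \cite{GHS} and keeps track of $H_\bullet$ only.

\begin{prop}\label{P:joint}
Every fiber of the functor $\Nil^\gamma \to \mathbf{Fil}^\gamma$ has volume $q^{e(\gamma)}$, where
$$e(\gamma)=-\sum_{i \geq 2}\langle\gamma_i+\cdots+\gamma_m,\;\gamma_i+\cdots+\gamma_m\rangle.$$
\end{prop}
\begin{proof}
We use induction on $m$. For $m=1$ the functor is an equivalence. For $m>1$, attach to $(E,\theta)$ the pair $(E',\theta')=(\im\theta,\theta|_{\im\theta})$. It has Jordan type $(\gamma_2,\ldots,\gamma_m)$. Its filtered kernel is $V_2$, and $\theta$ identifies $H'=H/H_1$ with its filtered cokernel. Fix an object of $\mathbf{Fil}^\gamma$ and a pair $(E',\theta')$ lying over the truncated object $(V_2,H')$. It suffices to show that the groupoid of pairs $(E,\theta)$ lying over these data has volume $q^{-\langle H',V_2\rangle}$.

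An object of this groupoid consists of
\begin{enumerate}
\item[a)] an extension $0 \to V_1 \to E \stackrel{p}{\to} E' \to 0$,
\item[b)] a map $j:E' \to E$ with $pj=\theta'$, which restricts on $V_2=\Ker\theta'$ to the inclusion $V_2 \subset V_1$,
\item[c)] an isomorphism $E/j(E') \simeq H$ of extensions of $H'$ by $C_1$.
\end{enumerate}
Indeed, $j$ is automatically injective, and the pair is recovered by setting $\theta=jp$.

Let $Y$ be the pushout of $V_1 \leftarrow V_2 \to E'$. It depends only on the fixed data, and
$$Y/V_1 \simeq \im\theta', \qquad Y/E' \simeq C_1.$$
Given a) and b), the sheaf $Y$ embeds in $E$ as $V_1+j(E')$, with quotient $E'/\im\theta'=H'$. Thus $E$ is an object of $\bExt(H',Y)$. The map $p$ identifies its pushout along $Y \to \im\theta'$ with the extension $E'$ of $H'$ by $\im\theta'$. The isomorphism c) identifies its pushout along $Y \to C_1$ with $H$. Conversely, an object of $\bExt(H',Y)$ with two such identifications yields a), b) and c).

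Our groupoid is therefore the fiber of
$$\bExt(H',Y) \to \bExt(H',\,\im\theta'\oplus C_1)$$
over $(E',H)$. The map $Y \to \im\theta'\oplus C_1$ is surjective with kernel $V_2$, and we conclude by Lemma~\ref{L:push}.
\end{proof}

\begin{cor}\label{C:joint}
For $f,f' \in \cS$, the integral $\int_{\Nil^\gamma}f(\Ker\theta)f'(\Coker\theta)$ is universal.
\end{cor}
\begin{proof}
Let $\Delta^{(m)}$ be the iterated coproduct with $m$ factors. By Proposition~\ref{P:joint} the integral equals
$$q^{e(\gamma)}\int_{C_1,\ldots,C_m}\Delta^{(m)}f(C_1,\ldots,C_m)\;\Delta^{(m)}f'(C_m,\ldots,C_1),$$
where $C_i$ runs over the sheaves of class $\gamma_i$. This is universal by Proposition~\ref{P:hopf}.
\end{proof}

\para{4.2} We now prove Theorem~\ref{T:1}. By Serre duality, consecutive HN slopes of an indecomposable bundle differ by at most $\kappa$. So only finitely many types contribute to $\A^I_{r,d}$, and we may assume that $I=[a,b]$ is closed and bounded. Let $\cN^I_{r,d}$ be the sum of the $\cN_\tau$ over the types of class $(r,d)$ with slopes in $I$.

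For any pair, $E$ is an iterated extension of subsheaves of $\Ker\theta$, and also an iterated extension of quotients of $\Coker\theta$. Hence
$$E \in \cC_{\leq b} \iff \Ker\theta \in \cC_{\leq b}, \qquad E \in \cC_{\geq a} \iff \Coker\theta \in \cC_{\geq a}.$$
If $E \in \cC_{\leq b}$ has class $(r,d)$, then $\theta^r=0$. The degrees of $\Ker\theta^i$ and $\im\theta^i$ are bounded above and add up to $d$, so only finitely many Jordan types $\gamma$ occur.

For such a $\gamma$ put $\beta=\sum_i\gamma_i$. By Proposition~\ref{P:HN} the characteristic function of the sheaves of class $\beta$ in $\cC_{\leq b}$ lies in $\cS$, being a finite sum of functions $1_\tau$. So does the characteristic function of the sheaves of class $\beta$ in $\cC_{\geq a}$, which is the finite sum $\sum_l 1^{\geq a}_{\beta-(0,l)}t_l$. Corollary~\ref{C:joint} now shows that
\begin{equation}\label{E:NI}
\cN^I_{r,d}\ \text{is universal for all}\ (r,d).
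\end{equation}
Restrict (\ref{E:log}) to the types with slopes in $I$, and group these by class. By induction on $r$ we find that $\A^I_{r,d}$ is universal. It is then polynomial by Lemmas~\ref{L:A1} and \ref{L:A2}. Theorem~\ref{T:1} is proved. \qed

\section{Bundles of rank at most five}

\para{5.1} We will deduce Theorem~\ref{T:2} from the following statement.

\begin{prop}\label{P:23}
If $\tau'$ has rank two and $\tau''$ has rank two or three, then $Z(\tau',\tau'')$ is universal.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By (\ref{E:AN}) and the appendix, it is enough to show that $\cN_\tau$ is universal for $\tau=(\mu_1,\ldots,\mu_r)$ with $r \leq 5$. Call $\tau$ \textit{flat} if the slopes $\mu_2,\ldots,\mu_{r-1}$ are all equal. If $\tau$ is not flat, then $r \in \{4,5\}$ and either $\mu_2>\mu_3$ or $\mu_{r-2}>\mu_{r-1}$. Dualizing the bundles exchanges these two cases, and the first follows from Corollary~\ref{C:chain} i) and Proposition~\ref{P:23}.

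By (\ref{E:NI}) and inclusion-exclusion, the sum of the $\cN_\tau$ over all types with given class, given $\mu_1$ and given $\mu_r$ is universal. At most one of these types is flat. Its contribution is universal by subtraction.
\end{proof}

\para{5.2} We prepare for the proof of Proposition~\ref{P:23} by computing some averages in rank two. Let $P,Q$ be line bundles, and let $\Av$ denote the average over $\Ext^1(Q,P)$ of a function of the extension $0 \to P \to V \to Q \to 0$. For an effective divisor $D$, let $\ell_D(V)$ be the number of lifts of $Q(-D) \subset Q$ to $V$. We write $D\wedge D'$ and $D\vee D'$ for the minimum and the maximum of two divisors.

\begin{lem}\label{L:av}
Let $u$ be admissible, and fix the degrees of $P$, $Q$ and $D$.
\begin{enumerate}
\item[i)] The average $\Av(u)$ is independent of $P,Q$ and is universal.
\item[ii)] The sum of $\Av(u\,\ell_D)$ over all $P$ (with $Q$ fixed), or over all $Q$ (with $P$ fixed), is a $\K$-linear combination of $1$ and of the numbers
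$$|\{D' \geq 0\;|\;\deg D'=k,\ \deg(D\wedge D')=j\}|.$$
The coefficients depend only on $u$ and the fixed degrees.
\end{enumerate}
\end{lem}
\begin{proof}
Put $L=P\otimes Q^{-1}$. The number $\ell_D(V)$ is $|H^0(L(D))|$ if the class of $V$ in $H^1(L)$ maps to zero in $H^1(L(D))$, and is zero otherwise. The cokernel of the diagonal map $L \to L(D)\oplus L(D')$ is the direct sum of $L(D\vee D')$ and a torsion sheaf of degree $\deg(D\wedge D')$. The long exact sequences attached to $L \to L(D)$ and to this diagonal map give
$$\Av(\ell_D)=q^{\langle Q,P\rangle+\deg D}, \qquad \Av(\ell_D\ell_{D'})=q^{\langle Q,P\rangle+\deg(D\wedge D')}\,|H^0(L(D\vee D'))|.$$
Next, a rank one subsheaf of $V$ either lies in $P$ or maps injectively to $Q$, so that
$$\nu_e(V)=S_{\deg P-e}+\sum_{\deg D'=\deg Q-e}\ell_{D'}(V).$$
The bundles $V$ have finitely many HN types. On them $u$ is thus a $\K$-linear combination of $1$ and of the sums $\sum_{\deg D'=k}\ell_{D'}$. Both assertions follow, the second with the help of (\ref{E:pic}).
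\end{proof}

\para{5.3} \textit{Proof of Proposition~\ref{P:23}.} Write $\tau'=(d_1,d_2)$. We fix $\bE=(E,\theta) \in \Nil_{\tau''}$ and first integrate $|\Hom(\bE',\bE)|$ over $\bE'=(E',\theta') \in \Nil_{\tau'}$.

The pairs with $\theta'=0$ contribute $\int 1_{\tau'}(E')|\Hom(E',\Ker\theta)|$. If $\theta' \neq 0$, put $L_1=\Ker\theta'$ and $L_2=E'/L_1$. Then $\theta'$ embeds $L_2$ in $L_1$, so $E'$ has type $(\deg L_1,\deg L_2)$. Such pairs occur only if $d_1,d_2 \in \Z$. They are parametrized by $L_2 \in \Pic^{d_2}$, an effective divisor of degree $d_1-d_2$, and an extension of $L_2$ by $L_1$. A morphism $\bE' \to \bE$ which is not injective kills $L_1$, and is the same as a map $L_2 \to \Ker\theta$. So these morphisms contribute a universal multiple of $\int e_{d_2}(L_2)|\Hom(L_2,\Ker\theta)|$. By Lemma~\ref{L:adm} ii) we obtain
\begin{equation}\label{E:Z}
Z(\tau',\tau'')=\int_{\Nil_{\tau''}}\big(f(\Ker\theta)+\Psi(\bE)\big),
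\end{equation}
where $f$ is admissible and $\Psi(\bE)$ is the number of $\theta$-stable subsheaves $E' \subset E$ of type $\tau'$ on which $\theta \neq 0$. We split (\ref{E:Z}) according to the Jordan form of $\theta$ at the generic point. Let $m \in \{2,3\}$ be the rank of $E$.

\vspace{.05in}
\noindent\textit{Case 1: $\theta=0$.} Here $\Psi=0$, and the contribution $(1_{\tau''}\,|\,f)$ is universal by Lemma~\ref{L:adm} i).

\vspace{.05in}
\noindent\textit{Case 2: $\theta^{m-1} \neq 0$.} The sheaves $V_i \simeq \Ker\theta^i/\Ker\theta^{i-1}$ of Section 4.1 are line bundles of weakly decreasing degrees. These degrees are therefore the entries of $\tau''$. By Proposition~\ref{P:joint}, the pairs with a given chain $V_m \subset \cdots \subset V_1$ form a groupoid whose volume is a power of $q$ depending only on $\tau''$. The number $f(V_1)$ is universal and depends only on $\deg V_1$.

Write $V_2=V_1(-D)$. A subsheaf $E'$ counted by $\Psi$ lies in $\Ker\theta^2$. It has $L_1=V_1(-D_1)$ and $L_2=V_2(-D_2)$ for effective divisors $D_1,D_2$ of prescribed degrees, and stability under $\theta$ means that $D_1 \leq D+D_2$. Since $V_1/L_1$ is torsion, there are $|\Hom(L_2,V_1/L_1)|=q^{\deg D_1}$ subsheaves $E'$ with given $D_1,D_2$. The contribution is thus universal by Lemma~\ref{L:div}.

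\vspace{.05in}
\noindent\textit{Case 3: $m=3$, $\theta \neq 0$ and $\theta^2=0$.} Let $P$ be the saturation of $\im\theta$, and put
$$K=\Ker\theta, \qquad B=E/P, \qquad M=K/P, \qquad Q=E/K.$$
Then $\theta$ identifies $P$ with $Q(D)$ for an effective divisor $D$. The pair $\bE$ is equivalent to the data of the line bundles $M,Q$, the divisor $D$, an extension $K$ of $M$ by $P$, and an extension $E$ of $Q$ by $K$. The degrees of $P$ and $Q$ lie between the extreme slopes of $\tau''$. So there are finitely many possibilities for the degrees of $P,M,Q$, and we fix one. By Lemma~\ref{L:push}, for given $M,Q,D$ the functor $\bE \mapsto (K,B)$ to $\bExt(M,P)\times\bExt(Q,M)$ has fibers of constant volume $q^{-\langle Q,P\rangle}$.

If $\deg M \geq \deg Q$, then all slopes of $K$ are at least $\deg Q$, and the type of $E$ is determined by that of $K$. If $\deg M<\deg Q$, then all slopes of $B$ are at most $\deg P$, and the type of $E$ is determined by that of $B$. In both cases $1_{\tau''}(E)=u(K)u'(B)$, where $u,u'$ are admissible by Proposition~\ref{P:HN}.

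A subsheaf $E'$ counted by $\Psi$ has $L_1=P(-D_1)$, because $L_1$ contains $\theta(E') \neq 0$. It has $L_2=Q(-D_2)$, and again $D_1 \leq D+D_2$. Given $D_1,D_2$, it corresponds to a lift of $L_2$ to $E/L_1$. Each lift of $L_2$ to $B$ comes from exactly $q^{\deg D_1}$ of these. Hence
$$\Psi(\bE)=\sum_{D_1 \leq D+D_2}q^{\deg D_1}\ell_{D_2}(B),$$
the sum being over effective divisors $D_1,D_2$ of prescribed degrees. Up to a universal factor, the contribution to (\ref{E:Z}) is
$$\sum_{Q,D}\sum_M\bigg(\Av_K(uf)\Av_B(u')+\Av_K(u)\sum_{D_1 \leq D+D_2}q^{\deg D_1}\Av_B(u'\ell_{D_2})\bigg),$$
where products of functions are now pointwise. Write $f(K)$ as a combination of $1$ and of sums $\sum_{\deg D_3=k}\ell_{D_3}(K)$, as in the proof of Lemma~\ref{L:av}. Then carry out the sum over $M$ using that lemma. What remains is a $\K$-linear combination of numbers of tuples of effective divisors of given degrees, subject to conditions of the form $D_1 \leq D+D_2$ or $D''=D_i\wedge D'$. These are polynomial by Lemma~\ref{L:div}. Proposition~\ref{P:23} is proved. \qed

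\section{Counterexamples}

\para{6.1} In both parts of Theorem~\ref{T:3}, the obstruction comes from counting maps between two direct sums of line bundles.

\begin{lem}\label{L:cycle}
For integers $a_1,a_2,b_1,b_2$ we have
$$\sum_{A_i \in \Pic^{a_i},\;B_j \in \Pic^{b_j}}|\Hom(A_1\oplus A_2,B_1\oplus B_2)| \equiv (q-1)^4\,h\,\Gamma,$$
where $\Gamma$ is the number of quadruples of effective divisors $D_{ij}$ of degrees $b_j-a_i$ such that $D_{11}+D_{22}$ and $D_{12}+D_{21}$ are linearly equivalent.
\end{lem}
\begin{proof}
Write $|\Hom(A_i,B_j)|=1+(q-1)n_{ij}$, where $n_{ij}$ counts the effective divisors $D_{ij}$ with $B_j \simeq A_i(D_{ij})$, and expand the product. The terms are indexed by the sets of edges of a square. A proper subset contains no cycle, so its divisors may be chosen freely and the term is polynomial. The full set gives $(q-1)^4h\Gamma$.
\end{proof}

\begin{lem}\label{L:finite}
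Let $c$ be universal, and let $\varepsilon$ be a function of $X$ with values in a finite set $J \subset \Z$. If $c\,\varepsilon$ is universal, then $\varepsilon$ is constant on the curves with $c(X) \neq 0$.
\end{lem}
\begin{proof}
Let $P \in \K$ represent $c\,\varepsilon$. The element $\prod_{j \in J}(P-jc)$ vanishes at all $\sigma_X$, hence is zero by Zariski density. As $\K$ is a domain, $P=jc$ for some $j$.
\end{proof}

We put $n=|X(\Fq)|$ for the rest of this section.

\para{6.2} \textit{Proof of Theorem~\ref{T:3} i) for $r=6$.} Consider the types
$$\tau_1=(-1), \qquad \tau_2=(0,-1), \qquad \tau_3=(1,0), \qquad \tau_4=(1).$$
Since $\kappa \geq 4$, Corollary~\ref{C:chain} ii) gives $\cN_\tau=Z(\tau_1,\tau_2,\tau_3,\tau_4)$. By the same corollary and Section 5.1, the functions $Z(\tau_2,\tau_3)$, $Z(\tau_1,\tau_2,\tau_3)$ and $Z(\tau_2,\tau_3,\tau_4)$ are universal.

Let $\bF=(F,\theta) \in \Nil_{\tau_2}$ and let $M \subset F$ be the destabilizing line bundle. It has degree zero and lies in $\Ker\theta$. A rank one subsheaf of $F$ of degree $-1$ is either one of the $n$ subsheaves $M(-x)$, or a complement to $M$. A complement lies in $\Ker\theta$ if and only if $\theta=0$. Therefore
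$$\int_{\bG \in \Nil_{\tau_1}}|\Hom(\bG,\bF)|=\frac{h}{q-1}+\nu_{-1}(\Ker\theta)=c+s(\bF), \qquad c=\frac{h}{q-1}+n,$$
where $s(\bF)$ is the number of splittings of the HN filtration if $\theta=0$, and is zero otherwise. Dually, for $\bF' \in \Nil_{\tau_3}$ the integral of $|\Hom(\bF',\bG)|$ over $\Nil_{\tau_4}$ is $c+s(\bF')$. Consequently
\begin{align*}
\cN_\tau &\equiv Z(\tau_1,\tau_2,\tau_3,\tau_4)-cZ(\tau_1,\tau_2,\tau_3)-cZ(\tau_2,\tau_3,\tau_4)+c^2Z(\tau_2,\tau_3)\\
&=\int_{\Nil_{\tau_2}\times\Nil_{\tau_3}}s(\bF)s(\bF')\,|\Hom(\bF,\bF')|.
\end{align*}
The last integral is $(q-1)^{-4}$ times the sum in Lemma~\ref{L:cycle} for $(a_1,a_2)=(0,-1)$ and $(b_1,b_2)=(1,0)$. So $\cN_\tau \equiv h\Gamma$, where $\Gamma$ counts the triples $(x,y,D)$ with $x,y \in X(\Fq)$ and $D$ in the linear system $|x+y|$.

This linear system has one element, unless $X$ is hyperelliptic and $y$ is conjugate to $x$, in which case it has $q+1$. Thus $\Gamma=n^2+qn\varepsilon$. By (\ref{E:AN}) and Theorem~\ref{T:2},
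$$\A_\tau \equiv q(q-1)hn\,\varepsilon.$$
The difference of the two sides is polynomial by Lemmas~\ref{L:A1} and \ref{L:A2}, since $\varepsilon$ is invariant under field extension. In each genus $g \geq 3$ there are both hyperelliptic and nonhyperelliptic curves over finite fields with a rational point. By Lemma~\ref{L:finite}, $\A_\tau$ is not universal. \qed

\vspace{.1in}
The case $r>6$ follows by repeated use of the next lemma.

\begin{lem}
Let $g \geq 2$, and suppose that the last HN factor of $\tau$ has rank one and degree $e$. Then $\A_{(\tau,e-\kappa)}=\A_\tau$.
\end{lem}
\begin{proof}
A bundle $E^+$ of type $(\tau,e-\kappa)$ is canonically an extension of some $L \in \Pic^{e-\kappa}$ by a bundle $E$ of type $\tau$. If $Q$ is the last HN factor of $E$, then $\Ext^1(L,E)^*=\Hom(Q,L\otimes\omega)$. This space is a line if $L \simeq Q\otimes\omega^{-1}$, and is zero otherwise. So each $E$ gives exactly one nonsplit $E^+$ up to isomorphism.

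For this $E^+$ the restriction map $\End(E^+) \to \End(E)$ is surjective, because $\End(E)$ acts on $\Ext^1(L,E)$ by scalars. Its kernel is the square-zero ideal $\Hom(L,E)$. The same holds over $\overline{\mathbb{F}}_q$. Hence $E^+$ is geometrically indecomposable if and only if $E$ is.
\end{proof}

\para{6.3} \textit{Proof of Theorem~\ref{T:3} ii).} Let $g=2$. Suppose that $\A_\tau$ is universal for all $\tau$ of rank at most ten. By (\ref{E:log}) the same holds for $\cN_\tau$. Write $0^k$ and $1^k$ for the semistable types of rank $k$ and slopes $0$ and $1$. As $\kappa=2$, Corollary~\ref{C:chain} ii) shows that
\begin{equation}\label{E:hyp}
Z(0^k,0^3,1^3,1^{k'})\ \text{is universal for}\ 0 \leq k,k' \leq 2,
\end{equation}
where types of rank zero are omitted.

For $\bF \in \Nil_{0^3}$, let $\rho_k(\bF)$ be the number of subpairs of rank $k$ and degree zero. Semistable pairs of slope zero form an abelian category. Sorting morphisms by their images, we find
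$$\int_{\Nil_{0^1}}|\Hom(\bG,\bF)|=\cN_{0^1}+\rho_1(\bF), \qquad \int_{\Nil_{0^2}}|\Hom(\bG,\bF)|=\cN_{0^2}+\Big(\frac{h}{q-1}+S_2\Big)\rho_1(\bF)+\rho_2(\bF).$$
The coefficient of $\rho_1$ in the second formula is the volume of the groupoid of pairs of type $0^2$ with a surjection onto a fixed line bundle of degree zero. It is computed by Lemma~\ref{L:serre} and (\ref{E:pic}). Dual formulas hold for $\bF' \in \Nil_{1^3}$ and the numbers $\rho'_k(\bF')$ of quotient pairs of rank $k$ and slope one.

Put $u=\rho_2-1$ and $u'=\rho'_2-1$. It follows from (\ref{E:hyp}) that
$$\Xi=\int_{\Nil_{0^3}\times\Nil_{1^3}}u(\bF)\,u'(\bF')\,|\Hom(\bF,\bF')|$$
is universal. Let $w(X)$ be the number of rational Weierstrass points of $X$. We will show that
\begin{equation}\label{E:w}
\Xi \equiv q^4h\,w.
\end{equation}
This contradicts Lemma~\ref{L:finite}, because $0 \leq w \leq 6$ and $w$ is not constant. For instance, take $y^2=f(x)$ over $\mathbb{F}_7$ with $f$ a squarefree sextic, either split or irreducible.

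\para{6.4} It remains to prove (\ref{E:w}). We first describe the weight $u$ of $\bF=(F,\theta)$.

If $\theta^2 \neq 0$, then $\Ker\theta^2$ is the only subpair counted by $\rho_2$, so $u=0$. If $\theta=0$, then $u$ is the value at $F$ of $e_01_{0^2}-1_{0^3} \in \cS^{vec}$. In the remaining case we say that $\bF$ is \textit{subregular}. Then $\im\theta$ is a line subbundle of degree zero, and the subpairs counted by $\rho_2$ correspond to the line subbundles of degree zero of $\Coker\theta$. One of these is $\Ker\theta/\im\theta$, and $u$ counts its complements.

A subregular pair together with such a complement is the same as two line bundles $L,L' \in \Pic^0$ and an arbitrary extension
$$0 \to L \stackrel{i}{\to} F \to L\oplus L' \to 0.$$
Here $\theta=i\pi$, where $\pi:F \to L$ is the projection.

The weight $u'$ has the dual description. In particular, a subregular $\bF'$ together with a complement to $\im\theta'$ in $\Ker\theta'$ is given by $M,M' \in \Pic^1$ and an arbitrary extension
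$$0 \to M\oplus M' \to F' \stackrel{\pi'}{\to} M \to 0,$$
with $\theta'=i'\pi'$ for the inclusion $i':M \to F'$. Each of the two groupoids of extensions has volume $q^2$.

\vspace{.05in}
\noindent\textit{The terms with $\theta=0$ or $\theta'=0$ are universal.} By Lemma~\ref{L:adm} ii), the terms with $\theta=0$ add up to $\int u'(\bF')f(\Ker\theta')$ with $f$ admissible. The part with $\theta'=0$ is universal by Lemma~\ref{L:adm} i). The subregular part is $q^2(q-1)^{-2}\sum_{M,M'}f(M\oplus M')$. This is universal by (\ref{E:pic}), since we may take $f=1$ or $f=\nu_e$, and
$$(q-1)\,\nu_e(M\oplus M')=\sum_{A \in \Pic^e}\big(|\Hom(A,M)|\,|\Hom(A,M')|-1\big).$$
The terms with $\bF$ subregular and $\theta'=0$ are handled by duality.

\vspace{.05in}
\noindent\textit{The terms with $\bF$ and $\bF'$ subregular.} Put $C=L\oplus L'$ and $K=M\oplus M'$. Let $\xi \in \Ext^1(C,L)$ and $\xi' \in \Ext^1(M,K)$ be the classes of $F$ and $F'$. A map $\varphi:F \to F'$ is a morphism of pairs if and only if there is $x \in \Hom(L,M)$, necessarily unique, with
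$$\varphi i=i'x, \qquad \pi'\varphi=x\pi.$$
For given $x$, such maps correspond to isomorphisms between two extensions of $C$ by $K$: the pushout of $\xi$ along $L \stackrel{x}{\to} M \subset K$, and the pullback of $\xi'$ along $C \to L \stackrel{x}{\to} M$. There are $|\Hom(C,K)|$ of them if the two classes $x\xi$ and $\xi'x$ agree in $\Ext^1(C,K)$, and none otherwise.

For $x=0$ the classes always agree. If $x \neq 0$, then $x$ is injective with torsion cokernel, so it induces surjections $\Ext^1(C,L) \to \Ext^1(C,M)$ and $\Ext^1(M,K) \to \Ext^1(L,K)$. Thus $x\xi-\xi'x$ is uniformly distributed in
$$\Ext^1(L,M)\oplus\Ext^1(L',M)\oplus\Ext^1(L,M').$$
In genus two we have $\langle(1,0),(1,1)\rangle=0$, so each of these groups has the size of the corresponding $\Hom$ group. The average of $|\Hom(\bF,\bF')|$ over $\xi,\xi'$ is therefore
$$|\Hom(L\oplus L',M\oplus M')|+\big(|\Hom(L,M)|-1\big)\,|\Hom(L',M')|.$$
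We must sum this over $L,L',M,M'$ and multiply by $q^4(q-1)^{-4}$. The second term gives a universal function by (\ref{E:pic}). By Lemma~\ref{L:cycle} we obtain $\Xi \equiv q^4h\Gamma$, where $\Gamma$ is the number of quadruples of rational points with $x_1+x_2 \sim x_3+x_4$.

There are $n$ ordered pairs $(x_1,x_2)$ whose sum is canonical, and they contribute $n^2$ to $\Gamma$. Any other divisor $x_1+x_2$ is alone in its linear system. Among the $n^2-n$ remaining pairs, $n-w$ have $x_1=x_2$ and contribute $1$ each; the others contribute $2$ each. Hence
$$\Gamma=n^2+2(n^2-n)-(n-w)=3n^2-3n+w.$$
This proves (\ref{E:w}), and with it Theorem~\ref{T:3}. \qed

\section{Open questions}

\para{7.1} What is the smallest rank of a type $\tau$ for which $\A_\tau$ is not polynomial in genus two? The example of Section 6.2 does not apply there, since it requires $\kappa>2$.

\para{7.2} Is $\A_\tau$ polynomial for every type with two HN factors? By Corollary~\ref{C:1} and Theorem~\ref{T:2}, the cases left open have rank at least six, and neither factor has coprime rank and degree.

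\appendix

\section{Removing denominators}

Say that a function $f$ of the curve is \textit{of nonnegative weight} if for each $X$ there are finitely many complex numbers $c_j,\lambda_j$, with $|\lambda_j| \geq 1$, such that $f(X\otimes\mathbb{F}_{q^l})=\sum_jc_j\lambda_j^l$ for all $l \geq 1$. Such functions form a ring, which contains $q$, $h$ and $|X(\Fq)|$.

\begin{lem}\label{L:A1}
Each $\A_\tau$ is of nonnegative weight.
\end{lem}
\begin{proof}
We use the argument of Kac for quivers \cite{Kac}. The bundles of type $\tau$ on $X\otimes\overline{\mathbb{F}}_q$ are the orbits of a group $GL(N)$ on a locally closed subvariety of a Quot scheme, defined over $\Fq$. The stabilizers are the automorphism groups of the bundles, which are connected. The indecomposable bundles form an invariant constructible subset defined over $\Fq$.

By Rosenlicht's theorem \cite{Rosenlicht} and noetherian induction, this subset is a finite disjoint union of invariant subvarieties admitting geometric quotients $Y_i$ over $\Fq$. Lang's theorem gives $\A_\tau(X\otimes\mathbb{F}_{q^l})=\sum_i|Y_i(\mathbb{F}_{q^l})|$. We conclude by the trace formula, since the Frobenius eigenvalues on the compactly supported cohomology of $Y_i$ have absolute values $q^{j/2}$ with $j \geq 0$ (\cite[\S 3.3]{Deligne}).
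\end{proof}

\begin{lem}\label{L:A2}
A universal function $f$ of nonnegative weight is polynomial.
\end{lem}
\begin{proof}
Grade $R_g$ by the total degree in the $\eta_i$. Write $f=U/D$ with $U \in R_g$ and $D$ a product of the elements inverted in $\K$. The top homogeneous component of $D$ is a power of $q$, hence a unit of $R_g$. Division gives $U=DP+U'$, where all homogeneous components of $P \in R_g$ have nonnegative degree, and all those of $U'$ have degree less than $\deg D$.

Fix $X$ and let $\sigma_l$ be the point attached to $X\otimes\mathbb{F}_{q^l}$. Its coordinates have absolute value $q^{l/2}$. Hence
$$f(X\otimes\mathbb{F}_{q^l})-P(\sigma_l)=U'(\sigma_l)/D(\sigma_l) \longrightarrow 0 \qquad (l \to \infty).$$
The left hand side has the form $\sum_jc_j\lambda_j^l$, with distinct $\lambda_j$ of absolute value at least one. Inverting a Vandermonde matrix expresses $c_j\lambda_j^l$ as a fixed linear combination of consecutive terms of this sequence. So $c_j\lambda_j^l \to 0$, which forces $c_j=0$ for all $j$. Taking $l=1$ gives $f(X)=P(\sigma_X)$.
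\end{proof}

\end{document}
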